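\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
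\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Diffusive mixing for lozenge tilings]{A short proof of diffusive mixing for the lozenge tiling Glauber dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laslier and Toninelli proved that the single-flip Glauber dynamics on lozenge tilings of mesh $\delta$ mixes in time $\delta^{-2+o(1)}$ whenever the limit shape has no frozen regions. Their proof rests on earlier theorems about macroscopic relaxation and about equilibrium fluctuations around curved limit shapes, together with a perturbation theory for the Euler--Lagrange equation.

We give a short proof that needs none of these, and obtain the stronger estimate $c\,\delta^{-2}\le T_{mix}\le\delta^{-2}|\log\delta|^{16}$. The dynamics is compared with a dimer model whose edge weights are explicit functions of a prescribed height profile. The only theorem on tilings that we import is the classical determinantal formula for the translation-invariant Gibbs measures.
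\end{abstract}

\maketitle

\section{Introduction}

Take a bounded region of the triangular lattice of mesh $\delta$ and tile it with lozenges, each made of two adjacent faces. Three lozenges that fill a small hexagon can be rearranged in exactly one other way. Performing every available rearrangement at rate $1/2$ defines the Glauber dynamics, which is reversible for the uniform measure on tilings. A tiling is also a discrete surface, and as $\delta\to0$ a uniform tiling concentrates around a limit shape $\phi$ \cite{CKP}. The surface is expected to relax towards $\phi$ by a kind of mean curvature flow, which suggests a mixing time $T_{mix}=\delta^{-2+o(1)}$.

Polynomial bounds go back to the analysis of a non-local chain by Luby, Randall and Sinclair \cite{LRS} and Wilson \cite{Wilson}. The exponent $2$ was obtained by Caputo, Martinelli and Toninelli \cite{CMT} for affine $\phi$, and by Laslier and Toninelli \cite{LT} for every $\phi$ without frozen regions. Both proofs trap the surface under a slowly descending barrier. To lower the barrier at a point, one lets a small disk around that point equilibrate, and one shows that the equilibrium surface in the disk lies below the barrier.

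For curved $\phi$ the last step is the difficult one. In \cite{LT} the limit shape in each disk is constructed by a Newton iteration in Sobolev spaces. Fluctuations around it are controlled by a theorem of Laslier \cite{Las}, whose constants must be tracked as functions of $33$ derivatives of the limit shape. The descent is started with the macroscopic relaxation theorem of \cite{LTcmp}.

In this article we keep the barriers and replace the equilibrium analysis. We never look for the limit shape in a disk. We \emph{choose} a convenient profile $f$ and write down a dimer model that concentrates around it: a lozenge receives the weight $\sin(\pi s)$, where $s$ is the local density of its type prescribed by $f$. This model is the uniform measure tilted by an external field, which to leading order is minus the Euler--Lagrange operator applied to $f$. If $f$ is a strict supersolution, the field points upwards and the model dominates the uniform measure, which is all that a barrier argument requires. The model is easy to analyse because $e^{i\pi f}$ is an \emph{exact} null vector of its Kasteleyn matrix.

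The proof below covers both bounds in the main theorem of \cite{LT}, and improves the factor $\delta^{-\eta}$ in the upper bound to a power of $|\log\delta|$. Apart from the formula for translation-invariant Gibbs measures (Theorem \ref{th:kenyon}), it uses two general inequalities, those of Holley and of Varopoulos--Carne.

\subsection{The broader context}

Descending barriers and the choice of the mesoscopic scale come from \cite{CMT,LTcmp,LT}, and an exponential barrier already appears in \cite{LT}. Lemma \ref{lem:strip} is a version of \cite[Th.~4.3]{CMT}, see also \cite{CMST}. We prove it directly, by combining the towers of \cite{LRS}, Wilson's sine function \cite{Wilson} and the monotonicity of densities that underlies the censoring inequality of Peres and Winkler \cite{PW}. Our lower bound is the standard diameter bound for reversible chains \cite{LP}.

Aggarwal and Toninelli \cite{AT} have recently proved $T_{mix}=\delta^{-2+o(1)}$ for the hexagon, whose limit shape does have frozen regions. Their barriers are limit shapes of volume-tilted measures, so an external field plays a role there too. They use the theorem of \cite{LT} as an input. We do not treat frozen regions.

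Weights given by sines of angles are familiar from Kenyon's isoradial dimers \cite{Kiso}. Inverse Kasteleyn matrices for curved limit shapes were studied through $T$-graphs in \cite{Kfluct,Las}, and \cite{Kfluct} already works with weights that are only nearly gauge equivalent to uniform ones. For polygonal domains see \cite{Huang}. Our task is lighter than in these works because we need only an inequality between measures, and only well below the macroscopic scale. There the classical method of frozen coefficients suffices.

\subsection*{Organization of the article}
Section \ref{sec:results} contains the setting and the theorem. Section \ref{sec:prelim} treats the dynamics in a thin strip and outlines the argument. In Section \ref{sec:bounds} we prove the lower bound, and deduce the upper bound from an inductive statement, Theorem \ref{th:step}. That statement is derived in Section \ref{sec:step} from an equilibrium result, Theorem \ref{th:eq}, which is proved in Section \ref{sec:eq}.

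\section{Statement of the problem and results}\label{sec:results}

\subsection{Preliminary definitions}

We work in lattice units and set $N=1/\delta$. In suitable linear coordinates the triangular lattice is $\Z^2$, and the neighbours of $x$ are the sites $x\pm e$ with $e\in\{e_1,e_2,e_1+e_2\}$. For $A\subset\Z^2$, let $\partial A$ be the set of sites of $A$ with a neighbour outside $A$, and let $A^\circ=A\setminus\partial A$. A \emph{height function} on $A$ is a map $h:A\to\Z$ such that
\begin{equation}\label{eq:height}
h(x+e)-h(x)\in\{0,1\}\qquad\text{whenever } e\in\{e_1,e_2,e_1+e_2\}\text{ and }x,x+e\in A.
\end{equation}
The correspondence with tilings is recalled in Section \ref{sec:flat}. The maximum and the minimum of two height functions are height functions. So are $\lfloor f\rfloor$ and $\lceil f\rceil$, if $f$ is a real function whose gradient lies in the triangle
\[
\T=\{s\in\R^2:\ s_1,s_2,s_3\ge0\},\qquad s_3:=1-s_1-s_2 .
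\]
In the conventions of \cite{LT}, the height function is $-\delta h(\cdot/\delta)$ and the limit shape is the negative of our $\phi$.

\subsection{The dynamics and the limit shape}

Fix a finite set $A$ and boundary values on $\partial A$. In the Glauber dynamics each site of $A^\circ$, at rate one, resamples its height uniformly among the values allowed by its neighbours. There are at most two such values. The uniform measure $\pi$ is reversible, and $T_{mix}$ is the first time at which the law of the chain is within total variation distance $1/4$ of $\pi$ for every initial condition.

The surface tension of lozenge tilings \cite{CKP} is $\sigma(s)=\sum_{j=1}^3\int_0^{s_j}\log(2\sin\pi u)\,du$, for $s\in\T$. In the interior of $\T$ it is smooth, and
\begin{equation}\label{eq:sigma}
\partial_j\sigma(s)=\log\frac{\sin\pi s_j}{\sin\pi s_3}\quad(j=1,2),\qquad
\partial_1^2\sigma(s)=\frac{\pi\sin\pi s_2}{\sin\pi s_1\,\sin\pi s_3}>0 .
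\end{equation}
The Euler--Lagrange operator is
\[
\cL f=\operatorname{div}\big(\nabla\sigma(\nabla f)\big)=\sum_{j,k=1}^2(\partial_j\partial_k\sigma)(\nabla f)\,\partial_j\partial_kf .
\]

\subsection{The mixing time bounds}

\begin{assumption}[The limit shape]\label{ass:shape}
The function $\phi$ is smooth on an open set $U\subset\R^2$ and solves $\cL\phi=0$. Its gradient takes values in a compact subset of the interior of $\T$.
\end{assumption}

We write $\Phi(x)=N\phi(x/N)$.

\begin{assumption}[The boundary condition]\label{ass:bc}
The set $W$ is non-empty, open and bounded, with $\overline W\subset U$. The dynamics runs in $W^\sharp=\Z^2\cap NW$, with boundary values $\phi^\sharp:\partial W^\sharp\to\Z$ such that $|\phi^\sharp-\Phi|\le K$ for a constant $K$. The set $\Omega$ of height functions on $W^\sharp$ with these boundary values is non-empty.
\end{assumption}

These are the hypotheses of \cite{LT}, except that we do not need $U$ and $W$ to be Jordan domains.

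\begin{theorem}\label{th:main}
Under Assumptions \ref{ass:shape} and \ref{ass:bc} there are $c_-,\delta_0>0$, depending only on $K,W,\phi$, such that for $\delta<\delta_0$
\[
c_-\,\delta^{-2}\le T_{mix}\le\delta^{-2}|\log\delta|^{16}.
\]
\end{theorem}

\begin{remark}
For $\delta\ge\delta_0$ only finitely many chains occur, up to isomorphism, and they are irreducible by Lemma \ref{lem:strip}. After adjusting constants we therefore get the statement of \cite{LT}: for each $\eta>0$, $c_-\delta^{-2}\le T_{mix}\le c_+(\eta)\delta^{-2-\eta}$ for all $\delta$. Meshes so coarse that $\Omega$ is a single point, and $T_{mix}=0$, must of course be excluded from the lower bound.
\end{remark}

\section{Preliminaries and strategy of the proof}\label{sec:prelim}

From now on $N$ is large and $L=\log N$. The positive constants $c,C$ may change from line to line and depend only on $K,W,\phi$. A quantity is \emph{negligible} if it is at most $e^{-cL^2}$. Multiplication by a fixed power of $N$ preserves this property.

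A \emph{constrained system} is a non-empty set consisting of all height functions on a finite set $A$ that have given boundary values and lie between a given floor and a given ceiling (possibly infinite). It has a largest element $\top$ and a smallest element $\bot$, and contains every height function between them.

We construct the dynamics of all such systems on one probability space. Each site of $\Z^2$ carries a Poisson clock of rate one, whose rings are marked $+$ or $-$ by fair coins. At a ring $+$ (resp.\ $-$) at $x\in A^\circ$, we set $h(x)$ to the largest (resp.\ smallest) value allowed by the neighbours, the floor and the ceiling. This update is monotone in the neighbouring heights, the floor and the ceiling. In particular every trajectory stays between the trajectories $h^\bot_t$ and $h^\top_t$ started from $\bot$ and $\top$. The rates are symmetric, so the uniform measure is stationary. From any initial condition, the total variation distance to it at time $t$ is at most $\P(h_t^\top\ne h_t^\bot)$.

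\begin{lemma}\label{lem:strip}
Consider a constrained system in which $A^\circ$ lies in $n$ consecutive columns $\{k\}\times\Z$. Let $m\ge1$, and suppose that no configuration is constant on more than $m$ consecutive sites of $A^\circ$ in a column. Then
\[
\P(h_t^\top\ne h_t^\bot)\le(n+1)\exp\Big(-\frac{2t}{m^2(n+1)^2}\Big)\sum_{x\in A}\big(\top(x)-\bot(x)\big).
\]
\end{lemma}

We apply this when all configurations are within distance $\ell\ge1$ of a function whose increments in direction $e_2$ are at least $c$. One can then take $m=C\ell$.

\begin{proof}
Number the columns $1,\dots,n$, and let $S_k(h)$ be the sum of $h$ over the sites of $A^\circ$ in column $k$. Set
\[
q_t(h)=\P(h_t^\top=h)-\P(h^\bot_t=h),\qquad v_k(t)=\sum_hq_t(h)S_k(h)=\E\big[S_k(h_t^\top)-S_k(h_t^\bot)\big],
\]
and $v_0=v_{n+1}=0$. By symmetry of the rates, $q_t(h)=\P_h(h_t=\top)-\P_h(h_t=\bot)$, which is increasing in $h$. Moreover
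\begin{equation}\label{eq:current}
-2v_k'(t)=\sum_{(h,h')}\big(q_t(h')-q_t(h)\big),
\end{equation}
where the sum is over pairs such that $h'$ is $h$ raised by one at a single site of column $k$. Every term is non-negative.

Fix $k$. Let $h^+$ and $h^-$ be the largest and smallest configurations that agree with $h$ outside column $k$. For $x\in A^\circ$ in this column,
\begin{equation}\label{eq:pm}
\begin{split}
h^+(x)&=\min\{h(x+e_1),\ h(x-e_1-e_2)+1,\ \top(x)\},\\
h^-(x)&=\max\{h(x+e_1+e_2)-1,\ h(x-e_1),\ \bot(x)\}.
\end{split}
\end{equation}
Indeed, the first expression is an upper bound for $h^+(x)$, and it lies between $h(x)$ and $\top(x)$. It is therefore compatible with neighbours in $\partial A$. It is compatible with the adjacent columns by construction, and along the column it is a minimum of sequences with increments in $\{0,1\}$. The second formula is symmetric.

Put $\Sigma(h)=S_k(h^+)+S_k(h^-)$. The terms $h^+(x)$ and $h^-(x-e_2)+1$ are truncations of the minimum and the maximum of the same two numbers, $h(x+e_1)$ and $h(x-e_1-e_2)+1$. So when $h$ increases, these two terms together increase by at most as much as $h(x+e_1)+h(x-e_1-e_2)$. This remains true if only one of them occurs in $\Sigma$. Summing over $x$, and using $h_t^\bot\le h_t^\top$, we get
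\begin{equation}\label{eq:heat}
\sum_hq_t(h)\Sigma(h)=\E\big[\Sigma(h_t^\top)-\Sigma(h_t^\bot)\big]\le v_{k-1}+v_{k+1}.
\end{equation}

Call \emph{tower} a maximal run of sites of column $k$ on which $h^+>h^-$. By \eqref{eq:pm}, on a tower $h^+-h^-=1$ and $h^+(x+e_2)\le h(x-e_1)+1\le h^+(x)$. Hence $h^+$ is constant on each tower, and towers have length $\ell\le m$. Given the other columns, the towers can be filled independently. A tower has $\ell+1$ states: in state $i$, its top $i$ sites have height $h^+$ and the others $h^-$. It then contributes $2i-\ell$ to $2S_k-\Sigma$. We apply to each tower the identity
\[
\sum_{i=0}^\ell(2i-\ell)\,q(i)=\sum_{i=1}^\ell i(\ell+1-i)\big(q(i)-q(i-1)\big),
\]
in which $i(\ell+1-i)\le m^2$. As the terms of \eqref{eq:current} are non-negative, this gives $\sum_hq_t(h)(2S_k-\Sigma)(h)\le-2m^2v_k'$. Together with \eqref{eq:heat},
\[
2m^2v_k'\le v_{k-1}-2v_k+v_{k+1}.
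\]
Thus $\sum_k\sin(\frac{\pi k}{n+1})v_k$ decays at rate at least $m^{-2}(1-\cos\frac\pi{n+1})\ge2m^{-2}(n+1)^{-2}$. The sines lie in $[\frac1{n+1},1]$ and $\P(h_t^\top\ne h_t^\bot)\le\sum_kv_k(t)$, so the lemma follows.
\end{proof}

\subsection{Sketch of the proof of Theorem \ref{th:main}}

By Lemma \ref{lem:strip}, it is enough to bring the surface within a power of $L$ of $\Phi$ and to keep it there. We use barriers $\Phi_b=\Phi+b\psi(\cdot/N)$, with $b$ decreasing by unit steps from $N$ to $L^7$. The function $\psi$ is chosen so that $\Phi_b$ remains a strict supersolution after adding a paraboloid of curvature of order $b/N^2$. Over a distance $r_b\asymp LN/\sqrt b$, this paraboloid rises by $5L^2$.

The comparison measure follows the resulting profile with precision $L^2$. It shows that, in a disk of radius of order $r_b$, the equilibrium height at the centre is below $\Phi_{b-1}$. Lemma \ref{lem:strip} equilibrates the disk in time $r_b^2L^6\asymp N^2L^8/b$, and the sum of these times over $b$ is $O(N^2L^9)$.

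\section{Mixing time bounds}\label{sec:bounds}

Fix a bounded open set $V$ with $\overline W\subset V$ and $\overline V\subset U$.

\subsection{The upper bound}

\begin{lemma}\label{lem:super}
There are $\gamma>0$, a smooth function $\psi$ on $\R^2$ and a compact subset $\T_0$ of the interior of $\T$ with the following properties. On $V$ we have $\psi\ge1+\diam W$. For all $\epsilon\in(0,1]$ and $z\in W$, the functions $\phi+\epsilon\psi$ and
\[
F_{\epsilon,z}=\phi+\epsilon\big(\psi+\gamma|\cdot-z|^2\big)
\]
have gradient in $\T_0$ on $V$, and $\cL F_{\epsilon,z}\le-\gamma\epsilon/2$ on $V$.
\end{lemma}

\begin{proof}
The linearization $\cL'$ of $\cL$ at $\phi$ has bounded coefficients on $V$. By \eqref{eq:sigma}, the coefficient of $\partial_1^2$ is at least $c$. Let $a=\inf_Vx_1$ and $u_z(x)=|x-z|^2-e^{M(x_1-a)}$. For $M$ large, $\cL'u_z\le-1$ on $V$ for all $z\in W$. For small $\gamma$ it follows that $\cL(\phi+\epsilon\gamma u_z)\le-\epsilon\gamma+C\epsilon^2\gamma^2$. Take $\gamma$ small enough, and $\psi=C_1-\gamma e^{M(x_1-a)}$ with $C_1$ large.
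\end{proof}

For integers $b$ between $b_*=\lceil L^7\rceil$ and $b^*=\lfloor N\rfloor$, define
\begin{equation}\label{eq:scales}
\Phi_b=\Phi+b\,\psi(\cdot/N),\qquad r_b^2=\frac{5L^2N^2}{\gamma b},\qquad t_{b^*}=0,\qquad t_{b-1}=t_b+r_b^2L^6 .
\end{equation}
Let $T=N^2L^{16}$, so that $t_{b_*}\le CN^2L^9\le T/2$. For the dynamics on $\Omega$, consider the events
\[
\cE_b=\big\{h_t^\top\le\Phi_b\text{ on }W^\sharp\text{ for all }t\in[t_b,T]\big\}.
\]

\begin{theorem}\label{th:step}
The probability $\P(\cE_b\setminus\cE_{b-1})$ is negligible, uniformly in $b_*<b\le b^*$.
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}, given Theorem \ref{th:step}]
From any site of $W^\sharp$, at most $N\diam W$ steps in direction $e_2$ lead to $\partial W^\sharp$. Along the way heights do not decrease, and $\Phi$ increases by at most one per step. Hence $\top\le\Phi+K+N\diam W\le\Phi_{b^*}$, and $\cE_{b^*}$ always occurs. Summing over $b$, we see that $\cE_{b_*}$ fails with negligible probability.

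The map $h\mapsto-h(-\,\cdot)$ preserves height functions, the dynamics and our assumptions, and it reverses the order. So $h_t^\bot$ obeys the analogous lower bound. Thus, outside an event of negligible probability, both $h_t^\top$ and $h_t^\bot$ belong to
\[
\Omega'=\{h\in\Omega:\ |h-\Phi|\le CL^7\}
\]
for all $t\in[T/2,T]$. During this interval they are then trajectories of the constrained system $\Omega'$. They lie between its two extreme trajectories started at time $T/2$. By Lemma \ref{lem:strip} with $n\le CN$ and $m\le CL^7$, those agree at time $T$ except with negligible probability. Therefore $\P(h_T^\top\ne h_T^\bot)\le1/4$.
\end{proof}

\subsection{The lower bound}

Let $S(h)=\sum_xh(x)$ and $\Delta=S(\top)-S(\bot)$. Choose a smooth function $\beta\ge0$, not identically zero and compactly supported in $W$, so small that $\nabla(\phi\pm\beta)\in\T$. If $h\in\Omega$, then $\Omega$ also contains
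\[
h\vee\lfloor\Phi+N\beta(\cdot/N)-K\rfloor\qquad\text{and}\qquad h\wedge\lceil\Phi-N\beta(\cdot/N)+K\rceil .
\]
Hence $\Delta\ge cN^3$. On the other hand there are $n\le CN^2$ interior sites, and $|\Omega|\le2^n$ by \eqref{eq:height}.

The Varopoulos--Carne bound \cite{Carne} says that a symmetric Markov kernel $Q$ satisfies $Q^j(h,h')\le2\exp(-d(h,h')^2/2j)$, where $d$ is the distance in its transition graph. We apply it to a single update at a uniformly chosen site, for which $d(h,h')\ge|S(h)-S(h')|$. With probability at least $9/10$ there are at most $10nt$ updates by time $t$. So, for any initial condition,
\[
\P\big(|S(h_t)-S(h_0)|\ge\Delta/2\big)\le\frac1{10}+2^{n+1}\exp\Big(-\frac{\Delta^2}{80nt}\Big).
\]
For $t\le c_-N^2$ with $c_-$ small, this is at most $1/5$. The laws of $h_t^\top$ and $h_t^\bot$ are then at total variation distance at least $3/5$, so they cannot both be within $1/4$ of $\pi$. Thus $T_{mix}\ge c_-N^2$.\qed

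\section{Proof of Theorem \ref{th:step}}\label{sec:step}

\subsection{A comparison measure on mesoscopic scales}

Let $R=N/L^2$, and write $B(w,r)$ for the closed disk of centre $w$ and radius $r$.

\begin{theorem}\label{th:eq}
Let $w\in\Z^2$, and let $f$ be a smooth function on $B(w,R)$ with
\[
\nabla f(w)\in\T_0,\qquad|\nabla^2f|\le C/N,\qquad|\nabla^3f|\le C/N^2 .
\]
There is a law $\nu$ on height functions $\xi$ on $\Z^2$, taken modulo additive constants, with the following properties.
\begin{enumerate}
\item[(i)] Let $D\subset\Z^2\cap B(w,R/8)$. Given $\xi$ outside $D^\circ$, each compatible height function has probability proportional to $\exp\sum_{x\in D^\circ}\lambda(x)\xi(x)$, where $\lambda$ is deterministic and
\[
\lambda(x)=-\cL f(x)+O(N^{-2}).
\]
\item[(ii)] Except with negligible probability, the oscillation of $\xi-f$ on $\Z^2\cap B(w,R/8)$ is at most $L^2$.
\end{enumerate}
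The estimates are uniform in $w$ and $f$.
\end{theorem}

Fix $b$ and $w\in(W^\sharp)^\circ$, and let $D=\Z^2\cap B(w,2r_b)$. Since $c\sqrt N\le r_b\le CNL^{-5/2}$, we have $D\subset B(w,R/8)$, and the sites of $\partial D$ are at distance at least $r_b$ from $w$. Also $B(w,R)\subset NV$. We allow $D$ to extend beyond $W^\sharp$. Let $\Omega^w$ be the constrained system of height functions $\zeta$ on $D$ with
\[
\zeta=\lfloor\Phi_b\rfloor\ \text{ on }\partial D,\qquad\Phi_b-5L^2\le\zeta\le\Phi_b\ \text{ on }D .
\]
Its largest element is $\lfloor\Phi_b\rfloor$. Let $\pi^w$ be its uniform measure.

\begin{proposition}\label{prop:drop}
The probability $\pi^w\big(\zeta(w)>\Phi_b(w)-L^2\big)$ is negligible.
\end{proposition}

\begin{proof}
Apply Theorem \ref{th:eq} to
\[
f(x)=\Phi_b(x)-3L^2+\gamma b\,\frac{|x-w|^2}{N^2}=NF_{b/N,\,w/N}(x/N)-3L^2 .
\]
Lemma \ref{lem:super} gives $\cL f\le-\gamma b/(2N^2)$. As $b\ge L^7$, it follows that $\lambda\ge0$.

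Normalize $\xi$ by $\xi(o)=\lfloor f(o)\rfloor$ at some site $o\in\partial D$. Except with negligible probability, $|\xi-f|\le2L^2$ on $D$. By the choice of $r_b$, this implies both $\xi(w)\le\Phi_b(w)-L^2$ and the event
\[
\mathcal G=\{\xi\ge\Phi_b\text{ on }\partial D,\quad\xi\ge\Phi_b-5L^2\text{ on }D\}.
\]
Let $\nu'$ be the law of $\xi|_D$ conditioned on $\mathcal G$ and on the heights outside $D^\circ$. If $\xi$ is in the support of $\nu'$ and $\zeta\in\Omega^w$, then $\xi\vee\zeta$ is in the support of $\nu'$ and $\xi\wedge\zeta\in\Omega^w$. Since $\lambda\ge0$,
\[
\nu'(\xi\vee\zeta)\,\pi^w(\xi\wedge\zeta)\ge\nu'(\xi)\,\pi^w(\zeta)\qquad\text{for all }\xi,\zeta.
\]
For two probability measures on a finite distributive lattice, this condition implies that the first stochastically dominates the second (Holley's inequality \cite{Holley}; vanishing weights are allowed by \cite{AD}). Averaging over the heights outside $D^\circ$, we bound the probability in the statement by $\nu(\xi(w)>\Phi_b(w)-L^2\mid\mathcal G)$, which is negligible.
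\end{proof}

\subsection{Lowering the barrier}

Let $(\zeta_t)_{t\ge t_b}$ be the dynamics on $\Omega^w$, started from $\lfloor\Phi_b\rfloor$ at time $t_b$. We claim that, on $\cE_b$,
\begin{equation}\label{eq:dom}
h_t^\top\le\zeta_t\quad\text{on }D\cap W^\sharp,\qquad t\in[t_b,T].
\end{equation}
By the definition of $\cE_b$, this holds at time $t_b$, and it holds at all times on $\partial D$. It also holds at all times on $\partial W^\sharp$, because $\phi^\sharp\le\Phi+K\le\Phi_b-5L^2$. Any other site of $D\cap W^\sharp$ has its six neighbours in $D\cap W^\sharp$, and is updated in both processes by the same clock. On $\cE_b$, imposing the ceiling $\Phi_b$ does not affect $h_t^\top$ during $[t_b,T]$. Monotonicity of the updates now gives \eqref{eq:dom}.

Apply Lemma \ref{lem:strip} to $\Omega^w$, with $n\le Cr_b$ and $m\le CL^2$. For $t\ge t_{b-1}=t_b+r_b^2L^6$, the law of $\zeta_t$ is at negligible distance from $\pi^w$. Since $\Phi_{b-1}\ge\Phi_b-L^2$, Proposition \ref{prop:drop} shows that
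\[
p:=\sup_{t\ge t_{b-1}}\P\big(\zeta_t(w)>\Phi_{b-1}(w)\big)
\]
is negligible. If $\zeta_t(w)>\Phi_{b-1}(w)$ at some time in $[t_{b-1},T]$, then this is so either at time $T$ or just before a ring at $w$ in that interval. The expected number of such rings is at most $Tp$, so the event has probability at most $(T+1)p$.

On $\partial W^\sharp$ we always have $h_t^\top\le\Phi_{b-1}$. Hence \eqref{eq:dom} and a union bound over $w\in(W^\sharp)^\circ$ prove Theorem \ref{th:step}.\qed

\section{Proof of Theorem \ref{th:eq}}\label{sec:eq}

We write $\br v=1+|v|$. All slopes $s$ below lie in a fixed compact subset of the interior of $\T$, and all estimates are uniform over that set.

\subsection{Constant slope}\label{sec:flat}

The \emph{black} triangle labelled $x$ is $\{x,x+e_1,x+e_1+e_2\}$, and the \emph{white} one is $\{x,x+e_2,x+e_1+e_2\}$. The black triangle $x$ is adjacent to the white triangles $x+d_j$, where
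\[
d_1=-e_2,\qquad d_2=e_1,\qquad d_3=0 .
\]
In the tiling associated with a height function $\xi$, the black triangle $x$ and the white triangle $x+d_j$ form a lozenge if and only if $n_j(x)=1$, where
\begin{equation}\label{eq:n}
n_1(x)=\xi(x+e_1)-\xi(x),\quad n_2(x)=\xi(x+e_1+e_2)-\xi(x+e_1),\quad n_3=1-n_1-n_2 .
\end{equation}
Set $k_1(s)=-\sin\pi s_1$, $k_2(s)=-\sin\pi s_2$ and $k_3(s)=\sin\pi s_3$. The Kasteleyn operator of slope $s$, its symbol and its inverse are
\[
\sK_su(x)=\sum_{j=1}^3k_j(s)u(x+d_j),\quad
p_s(\theta)=\sum_{j=1}^3k_j(s)e^{i\theta\cdot d_j},\quad
G_s(v)=\int_{[-\pi,\pi]^2}\frac{e^{i\theta\cdot v}}{p_s(\theta)}\,\frac{d\theta}{4\pi^2}.
\]
A zero of $p_s$ corresponds to a triangle with side lengths $|k_j(s)|$, and such a triangle has angles $\pi s_j$. The zeros are therefore exactly $\pm\pi s$. At each of them the two partial derivatives of $p_s$ are independent over $\R$, so $|p_s|$ is comparable to the distance to $\{\pm\pi s\}$. The function $G_s$ is real, and $\sK_sG_s=\mathbf 1_{\{0\}}$.

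\begin{theorem}[\cite{Klocal,KOS}]\label{th:kenyon}
There is a law $\mu_s$ on lozenge tilings of the plane which, given the tiling outside any finite region, is uniform inside it, and which satisfies, for distinct pairs $(x_a,j_a)$,
\[
\mu_s\Big(\prod_an_{j_a}(x_a)\Big)=\det\big[k_{j_a}(s)\,G_s(x_a+d_{j_a}-x_{a'})\big]_{a,a'} .
\]
The lozenge densities are $k_j(s)G_s(d_j)=s_j$.
\end{theorem}

This is usually stated with positive weights, which amounts to multiplying both triangles labelled $x$ by $(-1)^{x_1+x_2}$. We separate $G_s$ into an oscillating phase and a slowly varying amplitude by setting
\begin{equation}\label{eq:g}
g_s(v)=e^{-i\pi s\cdot v}\,\frac{e^{i\pi s_1}G_s(v)-G_s(v-e_1)}{i\sin\pi s_1},
\qquad\text{so that}\qquad G_s(v)=\re\big[e^{i\pi s\cdot v}g_s(v)\big].
\end{equation}

\begin{lemma}\label{lem:decay}
We have $|G_s(v)|+|g_s(v)|\le C\br v^{-1}$, and $|g_s(v+e_j)-g_s(v)|\le C\br v^{-2}$ for $j=1,2$.
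\end{lemma}

\begin{proof}
Up to bounded factors, each quantity is a Fourier coefficient of $q/p_s$ for some trigonometric polynomial $q$. For the increment of $g_s$, it is $q(\theta)=(e^{i(\theta_j-\pi s_j)}-1)(e^{i\pi s_1}-e^{-i\theta_1})$, which vanishes at both zeros of $p_s$. Put $a=0$ in this case, and $a=1$ otherwise. At distance $\varrho$ from the zeros, the derivatives of $q/p_s$ of order $k\le3$ are $O(\varrho^{-a-k})$. Use a smooth partition of unity indexed by dyadic values of $\varrho$. Integrating by parts zero or three times, we find that the piece at scale $\varrho$ contributes $O(\varrho^{2-a}\min\{1,(\varrho|v|)^{-3}\})$. These bounds add up to $O(\br v^{a-2})$.
\end{proof}

\subsection{The measure \texorpdfstring{$\nu$}{nu}}

We may assume $w=0$. Let $f_0$ be the affine function tangent to $f$ at $0$, and $s^0$ its slope. Replace $f$ by $f_0+\chi(\cdot/R)(f-f_0)$, where $\chi$ is a smooth cutoff equal to $1$ on $B(0,1/4)$ and supported in $B(0,1/2)$. The new $f$ is defined on $\R^2$, is unchanged on $B(0,R/4)$, and still satisfies $|\nabla^2f|\le C/N$. Define its discrete slope by
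\[
s(x)=\big(f(x+e_1)-f(x),\ f(x)-f(x-e_2)\big).
\]
This choice gives the exact identities
\begin{equation}\label{eq:exact}
f(x+d_j)-f(x)=s(x)\cdot d_j,\qquad j=1,2,3 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:slow}
|s(x)-s(y)|\le\frac CN\min\{|x-y|,R\},\qquad s(x)=s^0\ \text{ for }|x|>R .
\end{equation}
We define $\nu$ by reweighting finitely many lozenges:
\begin{equation}\label{eq:nu}
\frac{d\nu}{d\mu_{s^0}}=\frac1Z\prod_{x,j}\Big(\frac{k_j(s(x))}{k_j(s^0)}\Big)^{n_j(x)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:eq}(i)]
Let $\alpha_j(x)=(\partial_j\sigma)(s(x))-(\partial_j\sigma)(s^0)$. By \eqref{eq:sigma}, the density \eqref{eq:nu} is proportional to $\exp\sum_x(\alpha_1n_1+\alpha_2n_2)(x)$. By \eqref{eq:n}, the coefficient of $\xi(x)$ in the exponent is
\[
\lambda(x)=\alpha_1(x-e_1)-\alpha_1(x)+\alpha_2(x-e_1-e_2)-\alpha_2(x-e_1).
\]
Well inside $B(0,R/4)$ we have $s=\nabla f+O(N^{-1})$ and $s(x+e_j)-s(x)=\partial_j\nabla f(x)+O(N^{-2})$. Taylor's formula gives $\lambda=-\cL f+O(N^{-2})$. The claim follows because $\mu_{s^0}$ is conditionally uniform.
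\end{proof}

The Kasteleyn operator of $\nu$ is $\sK u(x)=\sum_jk_j(s(x))u(x+d_j)$. We view it as a matrix, and write $\sK_0=\sK_{s^0}$ and $\sG_0(x,y)=G_{s^0}(x-y)$. For a finitely supported family $u=(u_j(x))$, let $\sK^u$ be obtained from $\sK$ by multiplying the entry $(x,x+d_j)$ by $u_j(x)$, and define $\sK_0^u$ likewise. If a matrix $\sA$ has finitely many non-zero rows, $\det(I+\sA)$ denotes the determinant of any finite principal block containing those rows.

Expanding the product and using $\det(I+XY)=\det(I+YX)$, we obtain from Theorem \ref{th:kenyon} that $\mu_{s^0}(\prod(1+u_j(x)n_j(x)))=\det(I+\sK_0^u\sG_0)$. In particular $\det(I+(\sK-\sK_0)\sG_0)=Z>0$, and we can define
\[
\sG=\sG_0\big(I+(\sK-\sK_0)\sG_0\big)^{-1}.
\]
Then $\sG\sK=I$, because $\sK=(I+(\sK-\sK_0)\sG_0)\sK_0$. The same formula for $\mu_{s^0}$ gives
\begin{equation}\label{eq:gen}
\nu\Big(\prod_{x,j}\big(1+u_j(x)n_j(x)\big)\Big)=\frac{\det\big(I+(\sK-\sK_0+\sK^u)\sG_0\big)}{\det\big(I+(\sK-\sK_0)\sG_0\big)}=\det(I+\sK^u\sG).
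\end{equation}
Finally, $\sG=\sG_0-\sG_0\sM\sG_0$, where $\sM=(I+(\sK-\sK_0)\sG_0)^{-1}(\sK-\sK_0)$ has finitely many non-zero entries. So
\begin{equation}\label{eq:apriori}
M_x:=\sup_y\,\br{x-y}\,|\sG(x,y)|<\infty ,
\end{equation}
although we do not yet have a bound that is uniform in $N$.

\subsection{The inverse Kasteleyn matrix}

We approximate $\sG$ by freezing the slope in the amplitude of \eqref{eq:g}, while keeping the true phase:
\[
\sP(x,y)=\re\big[e^{i\pi(f(x)-f(y))}g_{s(y)}(x-y)\big].
\]

\begin{proposition}\label{prop:inverse}
For $|x|\le R$ and all $y$, we have $|\sG(x,y)|\le C\br{x-y}^{-1}$ and $|\sG(x,y)-\sP(x,y)|\le CL/N$.
\end{proposition}

\begin{proof}
Since $p_s(\pi s)=0$, the operator $\sK_s$ conjugated by the phase $e^{i\pi s\cdot v}$ involves only differences:
\[
\sD_sg(v):=\sum_{j=1}^3k_j(s)e^{i\pi s\cdot d_j}g(v+d_j)=\sum_{j=1}^2k_j(s)e^{i\pi s\cdot d_j}\big(g(v+d_j)-g(v)\big).
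\]
As $\sK$ is real, \eqref{eq:exact} yields
\begin{equation}\label{eq:KP}
(\sK\sP)(z,y)=\re\big[e^{i\pi(f(z)-f(y))}\,\sD_{s(z)}g_{s(y)}(z-y)\big].
\end{equation}
By \eqref{eq:g},
\[
\sD_sg_s(v)=e^{-i\pi s\cdot v}\,\frac{e^{i\pi s_1}\mathbf 1_{v=0}-\mathbf 1_{v=e_1}}{i\sin\pi s_1},
\]
and $f(y+v)-f(y)=s(y)\cdot v$ for $v\in\{0,e_1\}$. So replacing $\sD_{s(z)}$ by $\sD_{s(y)}$ in \eqref{eq:KP} gives exactly $\mathbf 1_{z=y}$. Lemma \ref{lem:decay} bounds the error made in this replacement:
\begin{equation}\label{eq:E}
\sK\sP=I+\sE,\qquad|\sE(z,y)|\le C\,\frac{|s(z)-s(y)|}{\br{z-y}^2}.
\end{equation}

Fix $x,y$, and apply $\sG\sK=I$ to the restriction of $\sP(\cdot,y)$ to a disk of radius $\varrho\to\infty$. The truncation produces $O(\varrho)$ boundary terms, each of size $O(\varrho^{-2})$ by \eqref{eq:apriori} and Lemma \ref{lem:decay}. In the limit $\sP=\sG+\sG\sE$, whence
\begin{equation}\label{eq:res}
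|\sG(x,y)-\sP(x,y)|\le M_x\sum_z\frac{|\sE(z,y)|}{\br{x-z}} .
\end{equation}
We estimate this sum for $|x|\le R$, using \eqref{eq:slow} and \eqref{eq:E}. If $|y|\le2R$, it is at most
\[
\frac CN\sum_{|z|\le4R}\frac1{\br{x-z}\br{z-y}}+\frac{CR}N\sum_{|z|>4R}\frac1{|z|^3}\le\frac{CL}N ,
\]
by Cauchy--Schwarz. If $|y|>2R$, only the sites $|z|\le R$ contribute, and the sum is at most $CR^2/(N|y|^2)$. In both cases it is bounded by $CL/N$, and also by $CLR/(N\br{x-y})$. Since $|\sP(x,y)|\le C\br{x-y}^{-1}$, we deduce from \eqref{eq:res} that
\[
M_x\le C+\frac{CLR}N\,M_x=C+\frac CL\,M_x .
\]
As $M_x$ is finite, $M_x\le C$ for large $N$. Inserting this in \eqref{eq:res} proves the second bound.
\end{proof}

\subsection{Height fluctuations}

\begin{proof}[Proof of Theorem \ref{th:eq}(ii)]
By \eqref{eq:exact} and \eqref{eq:g}, $\sP(y+d_j,y)=G_{s(y)}(d_j)$. Hence \eqref{eq:gen}, Proposition \ref{prop:inverse} and Theorem \ref{th:kenyon} give, for $|y|\le R/2$,
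\begin{equation}\label{eq:mean}
\nu(n_j(y))=k_j(s(y))\,\sG(y+d_j,y)=s_j(y)+O(L/N).
\end{equation}
So, on every edge of direction $e_1$ or $e_2$ in $B(0,R/4)$, the mean increment of $\xi$ equals the increment of $f$ up to $O(L/N)$.

Let $\bar\xi$ and $\bar f$ be the averages of $\xi$ and $f$ over $\Lambda=\Z^2\cap B(0,R/8)$, and fix $x\in\Lambda$. Join $x$ to each $z\in\Lambda$ by a shortest path with steps $\pm e_1,\pm e_2$ that stays within distance $2$ of the segment $[x,z]$. An edge near $y$ is used only if $z$ lies in a cone of aperture $C/\br{y-x}$, that is, for a fraction at most $C/\br{y-x}$ of the endpoints. Summing increments along the paths and averaging over $z$, we get
\[
X:=\xi(x)-\bar\xi=\sum_{|y|\le R/2}\ \sum_{j=1}^2a_j(y)n_j(y),\qquad|a_j(y)|\le\frac C{\br{y-x}},
\]
with deterministic coefficients. The paths have length $O(R)$, so \eqref{eq:mean} gives
\begin{equation}\label{eq:meanX}
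\nu(X)=f(x)-\bar f+O(RL/N)=f(x)-\bar f+O(1/L).
\end{equation}

For $|\tau|\le1$, take $u_j(y)=e^{\tau a_j(y)}-1$ (and $u_3=0$) in \eqref{eq:gen}. Then $\nu(e^{\tau X})=\det(I+\sA)$, where $\sA$ is the block of $\sK^u\sG$ indexed by $|y|,|y'|\le R/2$. By Proposition \ref{prop:inverse},
\[
\tr(\sA^{T}\sA)\le\sum_{y,y'}\frac{C\tau^2}{\br{y-x}^2\br{y-y'}^2}\le C\tau^2L^2 .
\]
Also $\tr\sA=\sum_{y,j}u_j(y)\nu(n_j(y))\le\tau\nu(X)+C\tau^2L$. We apply the inequality $\det S\le e^{\tr(S-I)}$, valid for positive semidefinite $S$, to $S=(I+\sA)^T(I+\sA)$. This yields
\[
\nu(e^{\tau X})\le\exp\big(\tr\sA+\tfrac12\tr(\sA^T\sA)\big)\le\exp\big(\tau\nu(X)+C\tau^2L^2\big).
\]
Taking $\tau=\pm c$ with $c$ small, we conclude that $\nu(|X-\nu(X)|>L^2/3)$ is negligible. By \eqref{eq:meanX} and a union bound over $x$, except with negligible probability $\xi-f$ is within $L^2/2$ of $\bar\xi-\bar f$ on all of $\Lambda$.
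\end{proof}

This completes the proof of Theorem \ref{th:eq}, and with it that of Theorem \ref{th:main}.

\end{document}
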